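# Astala's inequality in every dimension: sharp bounds for multipliers acting on indicator functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Osękowski bounded $\int_{D\setminus E}|T_m\chi_E|$ for Lévy multipliers $T_m$. We prove their bound, with no loss in the constant, for a larger vector-valued class. This class contains the Beurling–Ahlfors transform and the trace-free Hessian of the Newtonian potential. For second-order multipliers with cancellation and $D$ inside a ball, we find a smaller bound that is exact for all values of $|E|$, $|D|$ and the volume of the ball. We extend the Eremenko–Hamilton inequality to arbitrary compact sets in $\mathbb R^d$, with Newtonian capacity in place of transfinite diameter. We also show that the best constant in the Gehring–Reich–Astala inequality is $e\pi/2$.

## 1. Introduction

Throughout, $d\ge2$, $\mathbb B$ is a ball in $\mathbb R^d$, and $\omega_d$ is the volume of the unit ball. All sets are measurable. $T_m$ is the Fourier multiplier with symbol $m$, acting on real functions. The Beurling–Ahlfors transform $B$ has symbol $\bar\xi/\xi$ on $\mathbb C=\mathbb R^2$.

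### Known results

Astala [3] proved the conjecture of Gehring and Reich [10] that, for some $\alpha$ and all subsets $E$ of the unit disc,
$$\int_{\mathbb D}|B\chi_E|\le |E|\ln\frac{\alpha}{|E|}.\tag{1}$$
Eremenko and Hamilton [9] showed that if $E\subset K$ and $K\subset\mathbb C$ is compact with transfinite diameter 1, then
$$\int_{K\setminus E}|B\chi_E|\le |E|\ln\frac{\pi}{|E|}.\tag{2}$$
This gives (1) with $\alpha=e\pi$. These proofs use planar quasiconformal maps.

Now consider symbols $m=N/\Psi$, with $m=0$ where $\Psi=0$, and
$$\begin{aligned}\Psi(\xi)&=A\xi\cdot\xi+\int(1-\cos \xi\cdot z)\,\nu(dz),\\ N(\xi)&=Q(\xi)+\int(1-\cos\xi\cdot z)\,\phi(z)\,\nu(dz).\end{aligned}\tag{3}$$
Here $A\ge0$ is a symmetric matrix, $\nu$ is a Lévy measure, $\phi:\mathbb R^d\to\mathbb R^n$ satisfies $|\phi|\le1$, and $Q$ is an $\mathbb R^n$-valued quadratic form. The *Lévy multipliers* of [5] are the case
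$$n=2,\qquad A\xi\cdot\xi=\int(\xi\cdot\theta)^2\,\sigma(d\theta),\qquad Q(\xi)=\int(\xi\cdot\theta)^2\psi(\theta)\,\sigma(d\theta),\tag{4}$$
where $\sigma$ is a finite measure on the unit sphere and $|\psi|\le1$.

For $s,a>0$ and $s+a\le V\le\infty$, put
$$b=s\Big(1-\frac sV\Big),\qquad \delta=\sqrt{1-\frac{s+a}V},$$
$$\Lambda_V(s,a)=\begin{cases}s\delta+s\ln\dfrac{s+a}{(1+\delta)s},&a\ge b,\\[2mm] a+\dfrac a2\ln\dfrac ba,&a\le b.\end{cases}$$
The branches agree at $a=b$. As $V\to\infty$, $\Lambda_V$ increases strictly to $\Lambda_\infty$.

For sets $E\subset D$ we always write $s=|E|$ and $a=|D\setminus E|$, and assume $0<s,a<\infty$. The main theorem of Bañuelos and Osękowski [7] says that every Lévy multiplier satisfies
$$\int_{D\setminus E}|T_m\chi_E|\le\Lambda_\infty(s,a).\tag{5}$$
They show that the resulting bound $|E|\ln(e|D|/2|E|)$ cannot be multiplied by a constant less than 1. For $B$ they state (5) with an extra factor $\sqrt2$, and they raise the problem of lowering it.

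In 2026, Guerra [11] (on symmetric matrices) and Agazzi et al. [1] proved that the planar Burkholder–Šverák integrand is quasiconvex. The latter paper thereby settles Iwaniec's conjecture. Bañuelos, Hormozi and Volberg [6] proved sharp weak-type $(1,1)$ bounds for Lévy multipliers and second-order Riesz transforms.

### New results

Call a symbol (3) **admissible** if $|N|\le\Psi$. This replaces the structural condition (4) by a size condition that (4) implies. Call $m$ **harmonic** if $m=Q(\xi)/|\xi|^2$ with $\Delta Q=0$ and $|m|\le1$. Harmonic symbols are admissible.

The following operators have harmonic symbols:

- the transform $B$;
- the operator $T_0$ with symbol $(\xi_1^2-\xi_2^2)/|\xi|^2$;
- the normalized trace-free Hessian
$$\mathcal Sf=\sqrt{\tfrac d{d-1}}\Big(D^2\Delta^{-1}f-\tfrac1d fI\Big).$$

With the Hilbert–Schmidt norm, the symbol of $\mathcal S$ has modulus 1, so $\mathcal S$ is an $L^2$ isometry. For $d=2$ we have $|\mathcal Sf|=|Bf|$.

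**Theorem 1.**

(a) Inequality (5) holds for every admissible symbol. In particular, it holds for $B$ and $\mathcal S$ with no extra factor.

(b) If $m$ is harmonic and $E\subset D\subset\mathbb B$, then
$$\int_{D\setminus E}|T_m\chi_E|\le\Lambda_{|\mathbb B|}(s,a).$$

(c) For $T_0$ in every dimension, and for $B$, these bounds are the exact suprema for all prescribed values of $s$, $a$ and $|\mathbb B|$.

For a compact set $K\subset\mathbb R^d$, put $V(K)=\omega_dR^d$. If $d\ge3$, $R$ is the radius of the ball with the same Newtonian capacity as $K$. If $d=2$, $R$ is the analytic capacity of $K$, which is at most its transfinite diameter.

**Theorem 2.** Let $E\subset D\subset K$ with $K$ compact. Put $V=V(K)$ and $\delta=\sqrt{1-|D|/V}\in[0,1)$. Then
$$\int_{D\setminus E}|\mathcal S\chi_E|\le|E|\ln\Big(\frac{e^\delta}{1+\delta}\,\frac{|D|}{|E|}\Big)\le|E|\ln\frac{V}{|E|}.\tag{6}$$
Moreover, for $0<p\le2$,
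$$\int_{K\setminus E}|\mathcal S\chi_E|^p\le\int_s^V(s/v)^p\,dv.\tag{7}$$
Equality holds throughout when $E$ and $D=K$ are concentric balls.

Thus (2) holds in every dimension. The factor $e^\delta/(1+\delta)$ interpolates between the constant $1$ of [9] and the constant $e/2$ of [7].

**Theorem 3.** Let $m$ be harmonic, $E\subset\mathbb B$, and $s'=\min(|E|,|\mathbb B\setminus E|)>0$. Then
$$\int_{\mathbb B}|T_m\chi_E|\le s'\ln\frac{e|\mathbb B|}{2s'}.$$
For $\mathcal S$ this is the exact supremum, in every dimension and for every value of $|E|$. In particular, the best constant in (1) is $\alpha=e\pi/2$.

**Relation to earlier work.** For the planar operator $B$, the upper bounds in Theorems 1 and 3 could also be derived from [1]. That theorem does not cover $d\ge3$ or symbols with jumps, and we do not use it. To my knowledge, Theorems 1–3 have not appeared before, apart from the cases (2) and (5). I do not claim that Theorem 1 is sharp for $\mathcal S$ when $d\ge3$ and $D\ne\mathbb B$.

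Our tool is an obstacle decomposition of Brézis–Strauss type [8]. Such decompositions were applied to singular integrals by Ouyang, Spector and Stockdale [12] and in [6]. We need a version that conserves mass inside a prescribed set, and we apply it to both $\chi_E$ and $T\chi_E$. Capacity enters through a sharp exterior estimate, Lemma 8.

## 2. A mass-preserving decomposition

We work in either of two settings.

- **Periodic.** $X=\mathbb R^d/L\mathbb Z^d$ with Lebesgue measure. The symbol $m$ is admissible, with $\nu$ finite and $A$ positive definite. $T$ is the periodic multiplier with symbol $m$.
- **Euclidean.** $X\subset\mathbb R^d$ is bounded, with $|X|>0$. The symbol $m$ is harmonic, so $A=I$ and $\nu=0$. Functions on $X$ are extended by zero, and $Th=(T_mh)|_X$.

In both cases $T:L^2(X)\to L^2(X;\mathbb R^n)$ is a contraction. Its components $T_j$ are self-adjoint, and $T^*W=\sum_jT_jW_j$. Pointwise statements hold almost everywhere.

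**Lemma 4.** Let $F\in L^2(X;\mathbb R^k)$ and $t>|\int_XF|/|X|$. There are a set $\Omega\subset X$, a function $0\le\rho\in L^2(X)$, and a decomposition $F=h+W$ with $\int_XW=0$, such that:

1. $|h|\le t$ on $X$, and $|h|=t$ on $\Omega$.
2. $\int_\Omega h\cdot W\ge t\int_{X\setminus\Omega}\rho$.
3. On $X\setminus\Omega$ we have $|W|\le\rho$. There we also have $|TW|\le\rho$ if $k=1$, and $|T^*W|\le\rho$ if $k=n$.

*Proof.* Put
$$P_\phi U(x)=\tfrac12\int\big(U(x+z)+U(x-z)\big)\phi(z)\,\nu(dz),\qquad \mathcal L_0=-\operatorname{div}A\nabla.$$
The operator $\mathcal L=\mathcal L_0+\nu(\mathbb R^d)-P_1$ has symbol $\Psi$.

For $W\in L^2(X;\mathbb R^k)$ of mean zero, define a solution $\mathcal GW$ of $\mathcal L\,\mathcal GW=W$ as follows. In the periodic case it is the solution of mean zero. In the Euclidean case it is the Newtonian (for $d=2$, logarithmic) potential on $\mathbb R^d$. Since $\int W=0$, this potential is $O(|x|^{1-d})$ at infinity and its gradient is $O(|x|^{-d})$. In both cases $\mathcal GW\in H^2_{\rm loc}$, and $\int_X\mathcal GW\cdot W'$ is a bounded, symmetric, nonnegative form on functions of mean zero.

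Minimize $\int_X\mathcal G(F-h)\cdot(F-h)$ over
$$\mathcal C=\Big\{h:\ |h|\le t,\ \int_Xh=\int_XF\Big\}.$$
This set is nonempty, convex and weakly compact, so a minimizer $h$ exists. Put $W=F-h$. By the first-order condition, $h$ maximizes $\int_X\mathcal GW\cdot h'$ over $h'\in\mathcal C$.

The function
$$v\mapsto\max\Big\{\int_X\mathcal GW\cdot h':\ |h'|\le t,\ \int_Xh'=v\Big\}$$
is finite and concave on $\{|v|\le t|X|\}$. It therefore has a supergradient $-c$ at the interior point $\int_XF$. Set $U=\mathcal GW+c$. Then $h$ maximizes $\int_XU\cdot h'$ over all $h'$ with $|h'|\le t$. Hence
$$h=tU/|U|\quad\text{on }\Omega:=\{x\in X:U(x)\ne0\},$$
which proves property 1.

Put $\rho=P_1|U|$. We have $W=\mathcal LU$ and
$$T_jW=Q_j(-i\nabla)U+\Big(\int\phi_j\,d\nu\Big)U-P_{\phi_j}U.$$
The first and second derivatives of an $H^2_{\rm loc}$ function vanish a.e. on its zero set. So only the terms $P_1U$ and $P_{\phi_j}U$ survive on $X\setminus\Omega$. Since $|\phi|\le1$, property 3 follows.

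Finally, $\eta_\varepsilon(v)=v/\sqrt{|v|^2+\varepsilon^2}$ is the gradient of a convex function. Integration by parts gives
$$\int\eta_\varepsilon(U)\cdot\mathcal L_0U=\int\sum_{i,j}A_{ij}\,D\eta_\varepsilon(U)\partial_iU\cdot\partial_jU\ge0.$$
In the Euclidean case we integrate over $\mathbb R^d$: the decay of $\nabla U$ removes the boundary term, and $\mathcal L_0U=0$ off $X$. Letting $\varepsilon\to0$ yields $\int_\Omega h\cdot\mathcal L_0U\ge0$.

The jump part occurs only on the torus, where $\int_X\rho=\nu(\mathbb R^d)\int_X|U|$. Thus
$$\int_\Omega h\cdot\big(\nu(\mathbb R^d)U-P_1U\big)\ge t\int_X\rho-t\int_\Omega\rho.$$
Adding the two inequalities proves property 2. ∎

## 3. Two estimates for the distribution of $|T\chi_E|$

Fix $E\subset X$ and write $g=|T\chi_E|$. We use the following hypothesis, for a number $V>0$:
$$\int_X|Th|^2\le\int_Xh^2-\frac1V\Big(\int_Xh\Big)^2\qquad\text{for all }h\in L^2(X).\tag{$H_V$}$$
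Taking $h=1$ shows that it forces $V\ge|X|$. Taking $h=\chi_E$ gives $\int_Xg^2\le b$. If $T1=0$, then $(H_V)$ holds with $V=|X|$, because we may subtract the mean of $h$.

**Proposition 5.** Assume $(H_V)$. For $s/|X|<t\le1$,
$$\int_{X\setminus E}\min(g,t)^2\le(2t-t^2)s-\frac{s^2}V.\tag{8}$$

*Proof.* Decompose $\chi_E=h+W$ by Lemma 4, and put
$$J=|Th|^2-h^2-2hW\chi_\Omega+2t\rho\,\chi_{X\setminus\Omega}.$$
Since $\int_Xh=s$, hypothesis $(H_V)$ and property 2 give $\int_XJ\le-s^2/V$. It suffices to show that $J\ge t^2-2t$ on $E$, and $J\ge y^2$ off $E$, where $y=\min(g,t)$.

On $\Omega$,
$$J\ge-t^2-2h(\chi_E-h)\ge t^2-2t\chi_E.$$
On $E\setminus\Omega$ we have $J\ge-t^2\ge t^2-2t$, since $t\le1$.

Off $E\cup\Omega$ we have $h=-W$. Therefore $|h|\le\min(t,\rho)$ and $|Th|\ge(g-\rho)_+$. If $\rho\le y$, then, much as in [6, Lemma 3.2],
$$J\ge(y-\rho)^2-\rho^2+2t\rho\ge y^2.$$
If $\rho>y$, then $h^2\le t\rho$ gives $J\ge t\rho\ge y^2$. ∎

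**Proposition 6.** Assume $T1=0$, and let $V=|X|$. For $r\ge0$,
$$\int_X(g-r)_+^2\le b\,e^{-2r}.\tag{9}$$

*Proof.* The function $F=T\chi_E$ has integral $\int_ET1=0$. Decompose $F=h+W$ by Lemma 4 at level $t=r+\frac12$.

Put $Z=T^*W$. Then $\|Z\|_2\le\|W\|_2$ and $\int_XZ=0$. In particular, $2\int_XF\cdot W=\int_X(2\chi_E-1)Z$. Together with property 2, this shows that $\int_XJ\le0$ for
$$J=2F\cdot W-|W|^2+Z^2-(2\chi_E-1)Z-2h\cdot W\chi_\Omega+2t\rho\,\chi_{X\setminus\Omega}.$$

We claim that $J\ge w:=(g-r)_+^2-(g-r)_+$. Write $\ell=t-g$ and $z=|Z|$. Then $w=\ell^2-\frac14$ if $\ell\le\frac12$, and $w=0$ otherwise. So $w\le\ell^2-\frac14$ always. We use
$$2F\cdot W-|W|^2=|W|^2+2h\cdot W=g^2-|h|^2$$
and
$$Z^2-(2\chi_E-1)Z\ge z^2-z\ge-\tfrac14.$$
There are three cases.

- On $\Omega$ we have $|W|\ge|\ell|$, so $J\ge\ell^2-\frac14$.
- Off $\Omega$, if $\rho\ge\ell$, then $J\ge g^2-t^2+2t\ell-\frac14=\ell^2-\frac14$.
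- Off $\Omega$, if $\rho<\ell$, we use $|h|\le g+\rho$ and $z\le\rho<\ell$ to get
$$J\ge2\ell\rho-\rho^2+z^2-z\ge(2\ell-1)z.$$
For $\ell\ge\frac12$ this is at least $0=w$. For $\ell<\frac12$ it is at least $(2\ell-1)\ell\ge\ell^2-\frac14$.

This proves the claim. Hence the $C^1$ function $H(r)=\int_X(g-r)_+^2$ satisfies
$$H(r)\le\int_X(g-r)_+=-\tfrac12H'(r).$$
Since $H(0)\le b$, inequality (9) follows. ∎

We now integrate over the level $t$, as is commonly done with Burkholder's functions (see [4]). For $0<\tau\le\lambda$ and $y\ge0$,
$$y\le\frac\tau2+\frac{y^2}{2\lambda}+\frac12\int_\tau^\lambda\min(y,t)^2\,\frac{dt}{t^2}.\tag{10}$$
Indeed, the right side minus the left equals $(y-\tau)^2/2\tau$ for $y\le\tau$, equals $0$ for $\tau\le y\le\lambda$, and equals $(y-\lambda)^2/2\lambda$ for $y\ge\lambda$.

**Corollary 7.** Let $E\subset D\subset X$. Under $(H_V)$,
$$\int_{D\setminus E}g\le s\delta+s\ln\frac{s+a}{(1+\delta)s}.\tag{11}$$
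If $T1=0$, then $\int_{D\setminus E}g\le\Lambda_{|X|}(s,a)$.

*Proof.* We first show that, for every $\tau\ge s/|X|$,
$$\int_{D\setminus E}g\le\frac{\tau(s+a)}2-s\ln\tau-\frac{s^2}{2V\tau}.\tag{12}$$
If $\tau\le1$, apply (10) with $\lambda=1$, and then (8). The left side of (12) is at most
$$\frac{\tau a}2+\frac b2+\frac12\int_\tau^1\Big(\frac{2s}t-s-\frac{s^2}{Vt^2}\Big)dt,$$
which equals the right side. If $\tau>1$, use $g\le\frac\tau2+\frac{g^2}{2\tau}$, together with $\int_Xg^2\le b$ and $\frac1{2\tau}\le\frac\tau2-\ln\tau$.

Take $\tau=(1+\delta)s/(s+a)$ in (12). Then $s^2/(2V\tau)=s(1-\delta)/2$, and we obtain (11).

Now let $T1=0$ and $V=|X|$. The case $a\ge b$ is (11). If $a<b$, use $g\le r+\frac12+\frac12(g-r)_+^2$ and (9) to get
$$\int_{D\setminus E}g\le a\Big(r+\frac12\Big)+\frac b2e^{-2r}.$$
Choose $r=\frac12\ln(b/a)$. ∎

## 4. Proofs of Theorem 1(a), (b) and Theorem 3

Centre $\mathbb B$ at the origin. The gradient of $\Delta^{-1}\chi_{\mathbb B}$ is $x/d$ inside $\mathbb B$ and $|\mathbb B|x/(d\omega_d|x|^d)$ outside. Hence, for harmonic $m$,
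$$T_m\chi_{\mathbb B}=0\ \text{ on }\mathbb B,\qquad|\mathcal S\chi_{\mathbb B}(x)|=\frac{|\mathbb B|}{\omega_d|x|^d}\ \text{ off }\mathbb B.\tag{13}$$

**Proof of Theorem 1(b).** Apply Corollary 7 with $X=\mathbb B$, where $T1=0$ by (13). ∎

**Proof of Theorem 1(a).** Suppose first that $\nu$ is finite, $A$ is positive definite and $D$ is bounded. Let $T^{(L)}$ be the multiplier on the torus of side $L$. For $L^2$ functions $f,\Phi$ of compact support,
$$\int T^{(L)}f\cdot\Phi\to\int T_mf\cdot\Phi\qquad(L\to\infty).$$
For smooth $f,\Phi$ this is convergence of Riemann sums on the Fourier side, since $m$ is bounded and continuous off the origin. The general case follows by density, since all the operators are contractions.

Take $f=\chi_E$ and any $\Phi$ with $|\Phi|\le\chi_{D\setminus E}$. Since $T^{(L)}1=0$, Corollary 7 bounds the left side by $\Lambda_{L^d}(s,a)\le\Lambda_\infty(s,a)$. Taking the supremum over $\Phi$ gives (5). For unbounded $D$, intersect $D$ and $E$ with large balls and pass to the limit in $L^2$.

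For a general admissible symbol, put $\varepsilon_j=\int_{|z|\le1/j}|z|^2\,\nu(dz)$, so that $\varepsilon_j\to0$. Restricting $\nu$ to $\{|z|>1/j\}$ changes each of $N$ and $\Psi$ by at most $\frac12\varepsilon_j|\xi|^2$. If we also replace $A$ by $A+(\varepsilon_j+1/j)I$, we obtain an admissible symbol $m_j$ of the type already treated.

Clearly $m_j\to m$ where $\Psi>0$. Where $\Psi(\xi)=0$, the jump integrands vanish $\nu$-a.e. and $Q(\xi)=0$, so $m_j(\xi)=0=m(\xi)$. Thus $T_{m_j}\chi_E\to T_m\chi_E$ in $L^2$, and (5) follows. ∎

**Proof of Theorem 3.** Let $V=|\mathbb B|$. By (13), replacing $E$ by $\mathbb B\setminus E$ does not change $g$ on $\mathbb B$. So we may assume $s\le V/2$.

For $s/V<t\le1$, inequality (8) gives $\int_{\mathbb B}\min(g,t)^2\le2ts-s^2/V$. Apply (10) with $\tau=s/V$ and $\lambda=\frac12$:
$$\int_{\mathbb B}g\le\frac s2+b+\frac12\int_{s/V}^{1/2}\Big(\frac{2s}t-\frac{s^2}{Vt^2}\Big)dt=s+s\ln\frac V{2s}.$$

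For sharpness, let $\mathbb B'$ be the concentric ball of volume $2s$. Put $f_j=\chi_{\mathbb B'}\operatorname{sgn}\sin(jx_1)$ and define $E_j$ by $\chi_{E_j}=\frac12(\chi_{\mathbb B'}+f_j)$. By symmetry, $|E_j|=s$.

Let $m$ be the symbol of $\mathcal S$. Then $\mathcal Sf_j-m(\mathbf e_1)f_j\to0$ in $L^2$. Indeed, by Plancherel's theorem and dominated convergence, this holds with $f_j$ replaced by $\chi_{\mathbb B'}\sin(kjx_1)$ for each $k\ge1$. We then approximate $\operatorname{sgn}\sin$ in $L^2$ by its Fourier sums.

By (13), $|\mathcal S\chi_{E_j}|$ therefore tends in $L^2$ to $\frac12$ on $\mathbb B'$ and to $s/(\omega_d|x|^d)$ off $\mathbb B'$. This limit has integral $s+s\ln(V/2s)$ over $\mathbb B$.

Finally, $\varphi(x)=x\ln(e/2x)$ satisfies $\varphi(1-x)\le\varphi(x)$ on $[\frac12,1)$, because $\varphi(x)-\varphi(1-x)$ has derivative $-\ln(4x(1-x))\ge0$. So (1) holds for all $E$ with $\alpha=e\pi/2$, and the example shows that no smaller constant works. ∎

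## 5. Capacity and the proof of Theorem 2

**Lemma 8.** Let $K$ be compact with $|K|>0$. Let $h\in L^2(K)$ and $M=\int h$. Then
$$\int_{\mathbb R^d\setminus K}|\mathcal Sh|^2\ge\frac{M^2}{V(K)}.$$

*Proof.* Both capacities are outer regular, so we may assume that $K$ is the closure of a smooth bounded open set. Let $O$ be the unbounded component of its complement.

*The case $d=2$.* We use a theorem of Ahlfors and Beurling [2], their inequality $M_{\mathfrak D}\le M_{\mathfrak B}$. It says that if $f$ is holomorphic in $O$ and $f(z)=c/z+O(|z|^{-2})$, then $\int_O|f'|^2\ge\pi|c|^2/R^2$, where $R$ is the analytic capacity of $K$. Apply it to the Cauchy transform of $h$, for which $c=M/\pi$ and $|f'|=|Bh|$.

*The case $d\ge3$.* Let $u=\Delta^{-1}h$ and $q=|\nabla u|$. In $O$ the matrix $D^2u$ is trace-free, so its operator norm is at most $\sqrt{(d-1)/d}\,|D^2u|$. The function $q$ is locally Lipschitz in $O$, and therefore
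$$|\nabla q|\le\frac{d-1}d\,|\mathcal Sh|\quad\text{in }O.\tag{14}$$

Let $G$ be the equilibrium potential of $K$. It is harmonic with $0<G<1$ in $O$, it equals 1 on $\partial O$, and $G\sim(R/|x|)^{d-2}$ at infinity.

Put $\beta=\frac{d-1}{d-2}$. By a theorem of Stein and Weiss [13], $|\nabla u|^{(d-2)/(d-1)}=q^{1/\beta}$ is subharmonic wherever $u$ is harmonic. Hence the continuous function
$$w:=qG^{1-\beta}=\sup_{\lambda\ge0}\big(\beta\lambda^{\beta-1}q^{1/\beta}-(\beta-1)\lambda^\beta G\big)$$
is subharmonic in $O$. The asymptotics of $\nabla u$ give
$$\frac wG\to c:=\frac{|M|}{d\omega_dR^{d-1}}\qquad(|x|\to\infty).$$

Let $\kappa=d(d-2)\omega_dR^{d-2}$. For $v$ continuous on $O$ and a regular value $y\in(0,1)$ of $G$, put
$$\bar v(y)=\frac1\kappa\int_{\{G=y\}}v\,|\nabla G|\,dS.$$
The divergence theorem gives $\bar1=1$, so $\bar v(y)$ is an average of $v$ over the level set. For $\eta\in C_c^\infty(0,1)$ we have $\eta(G)\in C_c^\infty(O)$, and the coarea formula gives
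$$\int_Ov\,\eta(G)|\nabla G|^2=\kappa\int_0^1\bar v\,\eta.$$

If $\eta\ge0$, then
$$\kappa\int_0^1\bar w\,\eta''=\int_Ow\,\Delta(\eta(G))\ge0.$$
So $\bar w$ agrees a.e. with a convex function. Also $\bar w(y)/y\to c$ as $y\to0$. It follows that $\bar w\ge cy$ and $\bar w'\ge c$. Since $\bar q=y^{\beta-1}\bar w$, we obtain
$$\bar q'(y)\ge c\beta y^{\beta-1}.$$

Next, for any $\eta\in C_c^\infty(0,1)$, integration by parts and the Cauchy–Schwarz inequality give
$$\kappa\int_0^1\bar q'\eta=-\int_Oq\,\eta'(G)|\nabla G|^2=\int_O\eta(G)\,\nabla q\cdot\nabla G\le\sqrt\kappa\,\|\eta\|_2\,\|\nabla q\|_{L^2(O)}.$$
Consequently
$$\int_O|\nabla q|^2\ge\kappa\int_0^1(\bar q')^2\ge\frac{\kappa c^2\beta^2}{2\beta-1}=\Big(\frac{d-1}d\Big)^2\frac{M^2}{\omega_dR^d}.$$
Together with (14), this proves the lemma. ∎

**Proof of Theorem 2.** Since $\mathcal S$ is an isometry, Lemma 8 says that $(H_V)$ holds for $X=K$ and $V=V(K)$. In particular $|K|\le V$.

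The first inequality in (6) is (11). The second follows from $|D|=(1-\delta^2)V$ and $e^\delta(1-\delta)\le1$.

For (7), we claim that for every $t>0$,
$$\int_{K\setminus E}\min(g,t)^2\le\int_s^V\min(s/v,t)^2\,dv.$$
For $s/|K|<t\le1$ this is exactly (8). For $t\ge1$ the right side equals $b$, and $\int_Kg^2\le b$; this also proves (7) for $p=2$. For $t\le s/|K|$, the left side is at most $t^2(|K|-s)$, which is the part of the right side coming from $v\le|K|$.

For $0<p<2$, integrate the claim against $t^{p-3}\,dt$. Since $\int_0^\infty\min(y,t)^2t^{p-3}\,dt$ is a constant multiple of $y^p$, this gives (7).

The equality statement follows from (13). ∎

## 6. Proof of Theorem 1(c)

We use laminates modelled on the martingale examples of [7], started at an arbitrary density. In the plane $|Bf|\ge|T_0f|$, and in general $\Lambda_V\to\Lambda_\infty$. So it suffices to treat $T_0$ on a ball $\mathbb B$ of finite volume $V$. Put $\theta=s/V$.

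For $\alpha\in\mathbb R^2$, write $\alpha_+=\frac12(\alpha_1+\alpha_2)$ and $\alpha_-=\frac12|\alpha_1-\alpha_2|$. A *splitting* replaces an atom of a measure on $\mathbb R^2$ by two atoms that differ in only one coordinate, preserving mass and barycentre.

**Lemma 9.** Let $\mu$ be obtained from the unit mass at $(\theta,\theta)$ by finitely many splittings, and suppose $\alpha_+\in\{0,1\}$ on its support. Let $\Sigma\subset\{\alpha_+=0\}$ satisfy $\mu(\Sigma)\le a/V$. Then
$$\sup\int_{D\setminus E}|T_0\chi_E|\ge V\int_\Sigma\alpha_-\,d\mu,$$
where the supremum is over $E\subset D\subset\mathbb B$ with $|E|=s$ and $|D\setminus E|=a$.

*Proof.* There are $C^{1,1}$ functions $u_j$, compactly supported in $\mathbb B$ and with uniformly bounded Hessians, with the following property. For each atom $\alpha$ of $\mu$,
$$D^2u_j=\tfrac12\operatorname{diag}(\alpha_1-\theta,\alpha_2-\theta,0,\dots,0)$$
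on an open set $O_{j,\alpha}\subset\mathbb B$, and $|O_{j,\alpha}|\to V\mu(\{\alpha\})$.

This is the standard laminate construction, which starts from $u=0$. To realize a splitting in coordinate $i$ on an open set $O$ where the Hessian is constant, add $k^{-2}\zeta(x)\varphi(kx_i)$ with $k$ large. Here $\zeta\in C_c^\infty(O)$ takes values in $[0,1]$ and equals 1 on an open subset of nearly full measure. The function $\varphi$ is periodic, and $\varphi''$ is a step function taking the two required increments in the required proportions. The added Hessian is $\zeta\varphi''(kx_i)\,\mathbf e_i\otimes\mathbf e_i+O(1/k)$, with no error on that open subset.

Put $f_j=\theta\chi_{\mathbb B}+\Delta u_j$. By (13), $T_0f_j=\partial_{11}u_j-\partial_{22}u_j$ on $\mathbb B$. Thus $f_j=\alpha_+$ and $|T_0f_j|=\alpha_-$ on $O_{j,\alpha}$.

Since $\mu\{\alpha_+=1\}=\theta$, there are sets $E_j\subset\mathbb B$ with $|E_j|=s$ and $\|\chi_{E_j}-f_j\|_2\to0$. Choose $D_j$ with $E_j\subset D_j\subset\mathbb B$ so that $D_j\setminus E_j$ has measure $a$ and contains $\bigcup_{\alpha\in\Sigma}O_{j,\alpha}$ up to measure $o(1)$. The $L^2$ boundedness of $T_0$ finishes the proof. ∎

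**The case $a\ge b$.** For $0<v\le v'$, put $p=v/v'$ and define a *move* from $(v,v)$ to level $v'$ as follows. Split both coordinates, one after the other, into the values $0$ and $v'$. Then split the zero coordinate of $(v',0)$ and of $(0,v')$ into $\pm v'$. A fraction $p$ of the mass ends at $(v',v')$. A fraction $p(1-p)$ ends at the two points $\pm(v',-v')$, and the rest ends at the origin.

Let
$$\tau=\frac\theta{1-\delta}=\frac{(1+\delta)s}{s+a}.$$
The condition $a\ge b$ is equivalent to $\tau\le1$. Starting at $(\theta,\theta)$, move successively to the levels $\tau_i=\tau^{1-i/k}$ for $i=0,\dots,k$. The mass arriving at $(\tau_i,\tau_i)$ is $\theta/\tau_i$. Let $\Sigma=\{\alpha_+=0,\ \alpha_->0\}$.

The first move puts mass $\delta(1-\delta)$ on $\Sigma$ and contributes $\theta\delta$ to $\int_\Sigma\alpha_-\,d\mu$. Each later move contributes $\theta(1-\tau^{1/k})$ to this integral. Together, the later moves put mass at most $\theta/\tau-\theta=1-\delta-\theta$ on $\Sigma$. Hence $\mu(\Sigma)\le1-\delta^2-\theta=a/V$, and as $k\to\infty$,
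$$V\int_\Sigma\alpha_-\,d\mu=s\delta+sk(1-\tau^{1/k})\to s\delta-s\ln\tau=\Lambda_V(s,a).$$

**The case $a<b$.** Put $r=\frac12\ln(b/a)$ and $\varepsilon=r/k$, with $k$ so large that $\varepsilon<1$. Split both coordinates of $(\theta,\theta)$ into $0$ and $1$. The points $(1,0)$ and $(0,1)$ each receive mass $\theta(1-\theta)$. We treat them symmetrically and describe only the first.

From $(1+v,-v)$, split the first coordinate into $v$ and $1+v+\varepsilon$. At the latter atom, split the second coordinate into $1-v-\varepsilon$ and $-v-\varepsilon$. A fraction
$$\frac{1-\varepsilon}{1+\varepsilon}\le e^{-2\varepsilon}$$
of the mass reaches $(1+v+\varepsilon,-v-\varepsilon)$, and the rest has $\alpha_+\in\{0,1\}$.

Do this for $v=0,\varepsilon,\dots,r-\varepsilon$. Finally, split the second coordinate of $(1+r,-r)$ into $-r\pm1$. On $\Sigma=\{\pm(1+r,-1-r)\}$ we have $\alpha_-=1+r$, and
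$$\mu(\Sigma)=\theta(1-\theta)\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^k.$$
This mass is at most $\theta(1-\theta)e^{-2r}=a/V$, and it tends to $a/V$ as $k\to\infty$. Therefore
$$V\int_\Sigma\alpha_-\,d\mu\to a(1+r)=\Lambda_V(s,a).$$

In both cases Lemma 9 completes the proof. ∎
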